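\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, mathtools, bm}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\defeq}{\coloneqq}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\blambda}{{\bm{\lambda}}}

\begin{document}

\title{Cliques minimize the average size of independent sets}
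\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(X\) be an independent set of a graph \(G\), drawn with probability proportional to \(\lambda^{\abs{X}}\), and let \(d_v\) be the degree of \(v\). We prove that
\[
    \Ex\abs{X}\ge\sum_{v\in V(G)}\frac{\lambda}{1+(d_v+1)\lambda}
\]
for every \(\lambda>0\), with equality only for disjoint unions of cliques. This confirms a conjecture of Davies and Kang. More strongly, cliques minimize the variance of \(\abs{X}\), and both bounds extend to antiferromagnetic two-spin systems with vertex-dependent fugacities. We also show that a uniformly random independent set of an \(n\)-vertex triangle-free graph of \emph{average} degree \(d\) has expected size at least \((1-o(1))n\log d/d\), as conjectured by Buys, van den Heuvel, and Kang. The proofs rest on a one-coordinate variance inequality.
\end{abstract}

\section{Introduction}

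Disjoint unions of cliques are the graphs poorest in independent sets, in more than one sense. Let \(G\) be a finite simple graph and let \(d_v\) denote the degree of a vertex \(v\). Caro \cite{Car79} and Wei \cite{Wei81} showed that \(G\) has an independent set of size at least \(\sum_v 1/(d_v+1)\). Sah, Sawhney, Stoner, and Zhao \cite{SSSZ19}, extending the regular case due to Cutler and Radcliffe \cite{CR14}, showed that the independence polynomial \(Z_G(\lambda)\defeq\sum_{S\text{ independent}}\lambda^{\abs{S}}\) satisfies
\begin{equation}\label{eq:SSSZ}
    Z_G(\lambda)\ge\prod_{v\in V(G)}\bigl(1+(d_v+1)\lambda\bigr)^{1/(d_v+1)}
    \qquad\text{for all }\lambda>0.
\end{equation}
Recently, Lee and Seo \cite{LS26b} extended \eqref{eq:SSSZ} to every antiferromagnetic model. These theorems concern the largest independent set and the total weight of all of them. They leave open the following question.
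\begin{center}
    \emph{Given the degrees, do cliques also minimize the size of a typical independent set?}
\end{center}
The \emph{hard-core model} on \(G\) at \emph{fugacity} \(\lambda>0\) is the random independent set \(X\) with \(\Pr(X=S)=\lambda^{\abs{S}}/Z_G(\lambda)\). Its expected size is \(\lambda Z_G'(\lambda)/Z_G(\lambda)\), and \(\Ex\abs{X}/\abs{V(G)}\) is called the \emph{occupancy fraction}. Davies and Kang \cite{DK25} conjectured that the answer is positive at every fugacity. Our main result proves their conjecture, together with its analogue for the variance.

\begin{theorem}\label{thm:main}
For every graph \(G\) and every \(\lambda>0\), the hard-core model satisfies
\begin{equation}\label{eq:main}
    \Ex\abs{X}\ge\sum_{v\in V(G)}\frac{\lambda}{1+(d_v+1)\lambda}
    \qquad\text{and}\qquad
    \Var\abs{X}\ge\sum_{v\in V(G)}\frac{\lambda}{(1+(d_v+1)\lambda)^2}.
\end{equation}
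In each inequality, equality holds if and only if \(G\) is a disjoint union of cliques.
\end{theorem}

The term of \(v\) in each sum is a \(1/(d_v+1)\) share of the corresponding quantity for \(K_{d_v+1}\). The first inequality is the Davies--Kang conjecture. It becomes the Caro--Wei bound as \(\lambda\to\infty\), and integrating it against \(d\lambda/\lambda\) gives \eqref{eq:SSSZ}. In the same way, the second inequality integrates to the first.

\subsection{A vertex-inhomogeneous strengthening}

We derive Theorem~\ref{thm:main} from a statement about a class of models that is closed under conditioning. An \emph{antiferromagnetic system} on a finite set \(V\) consists of fugacities \(\blambda=(\lambda_v:v\in V)\) with \(\lambda_v\ge0\), and a symmetric matrix \((\gamma_{uv})_{u,v\in V}\) with entries in \([0,1]\) and \(\gamma_{vv}=1\). It defines a random set \(X\subseteq V\) with \(\Pr(X=S)=\wt(S)/Z(\blambda)\), where
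\[
    \wt(S)\defeq\prod_{v\in S}\lambda_v\prod_{\{u,v\}\in\binom{S}{2}}(1-\gamma_{uv})
    \qquad\text{and}\qquad
    Z(\blambda)\defeq\sum_{S\subseteq V}\wt(S).
\]
Thus, distinct vertices \(u\) and \(v\) interact through the matrix
\[
    H_{uv}\defeq\begin{pmatrix}1&1\\1&1-\gamma_{uv}\end{pmatrix}.
\]
This matrix is antiferromagnetic, i.e., has at most one positive eigenvalue, precisely because \(\gamma_{uv}\ge0\). Conversely, let \(H\) be a nonnegative antiferromagnetic matrix on the spins \(\{0,1\}\) with \(H_{00},H_{01}>0\). The corresponding model on a graph is a system of this kind: put \(\gamma_{uv}=1-H_{00}H_{11}/H_{01}^2\) on the edges and \(\gamma_{uv}=0\) on the nonedges, and multiply the fugacity of \(v\) by \((H_{01}/H_{00})^{d_v}\). The hard-core model is the case where \(\gamma_{uv}=1\) on the edges.

The role of \((d_v+1)\lambda\) is played by
\[
    \Lambda_v\defeq\sum_{u\in V}\gamma_{uv}\lambda_u.
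\]

\begin{theorem}\label{thm:inhomo}
Every antiferromagnetic system satisfies
\begin{align}
    \Ex\abs{X}&\ge\sum_{v\in V}\frac{\lambda_v}{1+\Lambda_v},\label{eq:mean}\\
    \Var\abs{X}&\ge\sum_{v\in V}\frac{\lambda_v}{(1+\Lambda_v)^2}.\label{eq:variance}
\end{align}
\end{theorem}

Both bounds are attained by the hard-core model on a disjoint union of cliques, whatever the fugacities are. The quantity \(\Lambda_v\) cannot be replaced by \((d_v+1)\lambda_v\), although that is the expression in the multivariate form of \eqref{eq:SSSZ} proved in \cite{LS26a,LS26b}. Indeed, give the ends of a three-vertex path fugacity \(L\) and its center fugacity \(L^3\). As \(L\to\infty\), we have \(\Ex\abs{X}\to1\), whereas \(\sum_v\lambda_v/(1+(d_v+1)\lambda_v)\to4/3\).

Unlike a bound on \(Z(\blambda)\) alone, Theorem~\ref{thm:inhomo} controls ratios of partition functions, and hence the lower tail of \(\abs{X}\).

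\begin{corollary}\label{cor:tail}
Consider an antiferromagnetic system with positive fugacities, and let \(M\) be the right-hand side of \eqref{eq:mean}. For all \(\theta,\varepsilon\in(0,1)\),
\[
    \frac{Z(\theta\blambda)}{Z(\blambda)}\le\prod_{v\in V}\biggl(\frac{1+\theta\Lambda_v}{1+\Lambda_v}\biggr)^{\!\lambda_v/\Lambda_v}
    \qquad\text{and}\qquad
    \Pr\bigl(\abs{X}\le(1-\varepsilon)M\bigr)\le e^{-\varepsilon^2M/2}.
\]
\end{corollary}

\subsection{Triangle-free graphs}

Shearer \cite{She83} proved that an \(n\)-vertex triangle-free graph of average degree \(d\) has an independent set of size \((1-o(1))n\log d/d\). Davies, Jenssen, Perkins, and Roberts \cite{DJPR18} showed that the average independent set is already this large, provided that \(d\) is the \emph{maximum} degree. Buys, van den Heuvel, and Kang \cite{BHK25} bounded the number of independent sets in terms of the average degree, and conjectured that the average degree also suffices for the occupancy fraction; see also \cite{DK25,DST25}. We confirm this, and obtain exactly the bound of \cite{DJPR18} at every fugacity. Let \(W\) be the Lambert function, i.e., the inverse of \(r\mapsto re^r\) on \([0,\infty)\).

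\begin{theorem}\label{thm:triangle-free}
Let \(G\) be an \(n\)-vertex triangle-free graph of average degree \(d>0\). For every \(\lambda>0\), the hard-core model satisfies
\begin{equation}\label{eq:triangle-free}
    \frac{\Ex\abs{X}}{n}\ge\frac{\lambda}{1+\lambda}\cdot\frac{W(d\log(1+\lambda))}{d\log(1+\lambda)}.
\end{equation}
In particular, the average size of an independent set of \(G\) is at least \((1-o(1))n\log d/d\) as \(d\to\infty\).
\end{theorem}

The constant \(1\) in the last assertion is best possible, as random regular graphs show \cite{DJPR18}.

\subsection{Related occupancy inequalities}

If every \(d_v\) is replaced by the maximum degree \(\Delta\), the first inequality in \eqref{eq:main} is well known \cite{CR14,DK25}. The degree-sequence form was proved by Davies, Sandhu, and Tan \cite{DST25} for \(\lambda=O(\Delta^{-2})\). Davies, Sandhu, Seo, and Tan \cite{DSST26} extended the range to \(\lambda=O(\Delta^{-1})\) by a multivariate version of the local occupancy method. To our knowledge, this was the widest range known. Degree-sequence bounds for triangle-free graphs have likewise been obtained for fugacities that are small in terms of \(\Delta\) \cite{DST25,DSST26}. The extremal problem for the variance was raised in \cite{DST25}, and Zhang and Xu \cite{ZX26} gave lower bounds in terms of the order and the maximum degree. The results above put no restriction on the fugacity or on the maximum degree.

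\subsection{Methodology}\label{sec:methodology}

The method of Lee and Seo \cite{LS26b} has three parts. The statement is made vertex-inhomogeneous, so that it can be proved by conditioning and induction. Antiferromagnetism, read as a Lorentzian signature, is turned into an inequality between a global quantity and one-coordinate marginals. That inequality then yields a monotonicity principle, which transports a bound from a base case to the case of interest. Our argument has a similar outline, but we do not invoke their lemmas, and all our proofs are self-contained.

Their one-coordinate inequality and ours point in opposite directions. Expanded to second order, the entropy contraction of \cite{LS26b} is an upper bound for the variance of a linear statistic on a clique, by a sum of one-coordinate terms. We need a lower bound, and we need it on every graph. For the hard-core model, our inequality (Proposition~\ref{prop:one-coordinate}) gives
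\begin{equation}\label{eq:one-coordinate-intro}
    \Var\abs{X}\ge\sum_{v\in V(G)}\Pr(v\in X)\,
    \Pr\bigl(X\cap N[v]=\varnothing\bigm|\abs{X\cap N[v]}\le1\bigr),
\end{equation}
where \(N[v]\) is the closed neighborhood of \(v\). It is an equality on cliques. Its proof uses \(\gamma_{uv}\ge0\), which is equivalent to the Lorentzian condition in degree two. For \(\mathbf{s}=(1,s)\) and \(\mathbf{t}=(1,t)\), this condition is the reverse Cauchy--Schwarz inequality
\begin{equation}\label{eq:reverse-CS}
    (\mathbf{s}^\top H_{uv}\mathbf{t})^2-(\mathbf{s}^\top H_{uv}\mathbf{s})(\mathbf{t}^\top H_{uv}\mathbf{t})=\gamma_{uv}(s-t)^2\ge0,
\end{equation}
and these deficits form the remainder that we discard in Lemma~\ref{lem:second-moment}.

Inequality \eqref{eq:one-coordinate-intro} also has older relatives. It refines, vertex by vertex, both Ginibre's lower bound on particle-number fluctuations \cite{Gin67} and a grand-canonical form of the Moon--Moser inequality \cite{MM62}. The second-moment computation behind it is the Bochner identity for birth-and-death dynamics, which Boudou, Caputo, Dai Pra, and Posta \cite{BCDP06} used to estimate spectral gaps.

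\subsection{Proof strategy}

Bounds such as \eqref{eq:SSSZ} are proved by conditioning on one vertex of maximum degree. For \(\Ex\abs{X}\), this mixes two conditional expectations with weights that the induction hypothesis does not control. We therefore apply the induction hypothesis to the derivative of \(\Ex\abs{X}\) along the ray \(s\mapsto s\blambda\), which is governed by the variance.

Let \(g_v\defeq1/(1+\Lambda_v)\) and write \(\Pr(v\in X)=\lambda_vx_v\). Our goal is \(\sum_v\lambda_vx_v\ge\sum_v\lambda_vg_v\). The one-coordinate inequality gives
\[
    \Var\abs{X}\ge\sum_{v\in V}\lambda_vx_v\max(x_v,g_v),
\]
which we want to compare with \(\sum_v\lambda_vg_v^2\). We decompose both sums into level sets. At level \(\tau\), we condition on the spins of \emph{all} vertices with \(\max(x_v,g_v)<\tau\). These vertices are rarely occupied. For a vertex with \(g_v\ge\tau\), the loss from being blocked by them is then offset by the gain from no longer having them as neighbors (Lemma~\ref{lem:localization}). Induction settles every level at which some vertex is conditioned on. The remaining levels reproduce the quantity that we want to bound, and the result is a linear differential inequality that prevents it from changing sign.

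\paragraph{Organization.}
Section~\ref{sec:preliminaries} records basic identities for antiferromagnetic systems, and Section~\ref{sec:variance} proves the one-coordinate inequality. Theorems~\ref{thm:main} and~\ref{thm:inhomo} and Corollary~\ref{cor:tail} are proved in Section~\ref{sec:clique}, and Theorem~\ref{thm:triangle-free} in Section~\ref{sec:triangle-free}. We close with two open problems in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:preliminaries}

Fix an antiferromagnetic system on \(V\). Logarithms are natural, and we abbreviate \(S\cup\{v\}\) and \(S\setminus\{v\}\) to \(S+v\) and \(S-v\). For \(v\in V\) and \(S\subseteq V\), define the \emph{availability} of \(v\) by
\[
    A_v(S)\defeq\prod_{u\in S}(1-\gamma_{uv})\in[0,1].
\]
Since \(\gamma_{vv}=1\), we have \(A_v(S)=0\) whenever \(v\in S\). If \(v\notin S\), then for every \(u\in V\), including \(u=v\),
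\begin{equation}\label{eq:add-vertex}
    \wt(S+v)=\lambda_vA_v(S)\wt(S)
    \qquad\text{and}\qquad
    A_u(S+v)=(1-\gamma_{uv})A_u(S).
\end{equation}
Write \(A_v\) for the random variable \(A_v(X)\), and set
\[
    p_v\defeq\Pr(v\in X),\qquad
    x_v\defeq\Ex A_v,\qquad
    y_v\defeq\sum_{u\in V}\gamma_{uv}\lambda_u\Ex[A_uA_v],\qquad
    g_v\defeq\frac{1}{1+\Lambda_v}.
\]
As \(\Pr(X=\varnothing)>0\), both \(x_v\) and \(g_v\) lie in \((0,1]\). The first lemma is a finite form of the Georgii--Nguyen--Zessin identity.

\begin{lemma}\label{lem:insertion}
For every \(v\in V\) and \(F\colon2^V\to\RR\),
\[
    \Ex[\bone_{v\in X}F(X)]=\lambda_v\Ex[A_vF(X+v)].
\]
In particular, \(p_v=\lambda_vx_v\).
\end{lemma}
\begin{proof}
Write each set containing \(v\) as \(S+v\) with \(v\notin S\), and apply \eqref{eq:add-vertex}. Sets containing \(v\) contribute nothing to the right-hand side. Taking \(F\equiv1\) gives the last assertion.
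\end{proof}

\begin{lemma}\label{lem:xy}
For every \(v\in V\),
\[
    \frac{x_v}{x_v+y_v}\ge\max(x_v,g_v).
\]
For the hard-core model, \(x_v=\Pr(X\cap N[v]=\varnothing)\) and \(y_v=\Pr(\abs{X\cap N[v]}=1)\).
\end{lemma}
\begin{proof}
Since \(A_u\le1\), we have \(y_v\le\Lambda_vx_v\). Hence, \(x_v/(x_v+y_v)\ge g_v\).

Next, Lemma~\ref{lem:insertion} at the vertex \(u\), with \(F(S)=A_v(S-u)\), gives \(\Ex[\bone_{u\in X}A_v(X-u)]=\lambda_u\Ex[A_uA_v]\). Therefore,
\[
    y_v=\Ex\biggl[\,\sum_{u\in X}\gamma_{uv}\prod_{u'\in X-u}(1-\gamma_{u'v})\biggr].
\]
Given \(X\), mark each \(u\in X\) independently with probability \(\gamma_{uv}\). Then \(x_v\) is the probability that no vertex is marked, and \(y_v\) is the probability that exactly one is. Thus, \(x_v+y_v\le1\), and so \(x_v/(x_v+y_v)\ge x_v\). In the hard-core model, the marked set is \(X\cap N[v]\).
\end{proof}

The next two lemmas describe the effect of conditioning and of scaling the fugacities.

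\begin{lemma}\label{lem:conditioning}
Let \(U\subseteq V\) and \(J\subseteq V\setminus U\) satisfy \(\Pr(X\setminus U=J)>0\). Given \(X\setminus U=J\), the set \(X\cap U\) has the law of the antiferromagnetic system on \(U\) with matrix \((\gamma_{uv})_{u,v\in U}\) and fugacities \((\lambda_vA_v(J):v\in U)\).
\end{lemma}
\begin{proof}
For \(S\subseteq U\), we have \(\wt(S\cup J)=\wt(J)\wt(S)\prod_{v\in S}A_v(J)\).
\end{proof}

\begin{lemma}\label{lem:scaling}
For \(s>0\), let \(\Ex_s\) and \(\Var_s\) refer to the system with fugacities \(s\blambda\). Then
\[
    s\frac{d}{ds}\log Z(s\blambda)=\Ex_s\abs{X}
    \qquad\text{and}\qquad
    s\frac{d}{ds}\Ex_s\abs{X}=\Var_s\abs{X}.
\]
\end{lemma}
\begin{proof}
Differentiate \(Z(s\blambda)=\sum_Ss^{\abs{S}}\wt(S)\) twice with respect to \(\log s\).
\end{proof}

\section{A one-coordinate variance inequality}\label{sec:variance}

We bound the variance of a linear statistic from below by correlating it with a random variable whose second moment can be computed locally. For \(\ba\in\RR^V\) and \(S\subseteq V\), let
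\[
    Y_\ba(S)\defeq\sum_{v\in S}a_v-\sum_{v\in V}a_v\lambda_vA_v(S),
\]
and write \(Y_\ba\) for \(Y_\ba(X)\). By Lemma~\ref{lem:insertion}, every \(F\colon2^V\to\RR\) satisfies
\begin{equation}\label{eq:by-parts}
    \Ex[Y_\ba F(X)]=\sum_{v\in V}a_v\lambda_v\Ex\bigl[A_v\bigl(F(X+v)-F(X)\bigr)\bigr].
\end{equation}
In particular, \(\Ex Y_\ba=0\).

\begin{lemma}\label{lem:second-moment}
For every \(\ba\in\RR^V\),
\[
    \Ex Y_\ba^2=\sum_{v\in V}a_v^2\lambda_v(x_v+y_v)
    -\frac12\sum_{u,v\in V}\gamma_{uv}(a_u-a_v)^2\lambda_u\lambda_v\Ex[A_uA_v].
\]
\end{lemma}
\begin{proof}
If \(v\notin S\), then \eqref{eq:add-vertex} gives
\[
    Y_\ba(S+v)-Y_\ba(S)=a_v+\sum_{u\in V}\gamma_{uv}a_u\lambda_uA_u(S).
\]
Since \(A_v\) vanishes when \(v\in X\), applying \eqref{eq:by-parts} with \(F=Y_\ba\) yields
\[
    \Ex Y_\ba^2=\sum_{v\in V}a_v^2\lambda_vx_v+\sum_{u,v\in V}\gamma_{uv}a_ua_v\lambda_u\lambda_v\Ex[A_uA_v].
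\]
Substitute \(a_ua_v=\frac12(a_u^2+a_v^2)-\frac12(a_u-a_v)^2\). By symmetry in \(u\) and \(v\), the part \(\frac12(a_u^2+a_v^2)\) contributes \(\sum_va_v^2\lambda_vy_v\).
\end{proof}

The double sum in Lemma~\ref{lem:second-moment} is a nonnegative combination of the deficits in \eqref{eq:reverse-CS}. Dropping it gives the main inequality of this section.

\begin{proposition}\label{prop:one-coordinate}
For every antiferromagnetic system and every \(\bb\in\RR^V\),
\[
    \Var\biggl(\,\sum_{v\in X}b_v\biggr)\ge\sum_{v\in V}b_v^2\,p_v\,\frac{x_v}{x_v+y_v}.
\]
\end{proposition}
\begin{proof}
Denote the right-hand side by \(Q\). Let \(F\defeq\sum_{v\in X}b_v\) and \(a_v\defeq b_vx_v/(x_v+y_v)\). By \eqref{eq:by-parts} and \(p_v=\lambda_vx_v\),
\[
    \Cov(F,Y_\ba)=\sum_{v\in V}a_vb_vp_v=Q.
\]
By Lemma~\ref{lem:second-moment},
\[
    \Var Y_\ba\le\sum_{v\in V}a_v^2\lambda_v(x_v+y_v)=\sum_{v\in V}b_v^2\frac{\lambda_vx_v^2}{x_v+y_v}=Q.
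\]
Hence, \(0\le\Var(F-Y_\ba)\le\Var F-2Q+Q\).
\end{proof}

For the hard-core model and \(\bb=\bone\), this is \eqref{eq:one-coordinate-intro}, by Lemma~\ref{lem:xy}.

\section{Clique minimization for the mean and the variance}\label{sec:clique}

We prove \eqref{eq:mean} by induction on \(\abs{V}\), and obtain \eqref{eq:variance} along the way. There is nothing to prove when \(V\) is empty. In Sections~\ref{sec:localization} and~\ref{sec:monotonicity}, we fix a nonempty set \(V\) and assume that \eqref{eq:mean} holds for every antiferromagnetic system on fewer than \(\abs{V}\) vertices. Define the \emph{surplus} of a system on \(V\) by
\[
    D(\blambda)\defeq\Ex\abs{X}-\sum_{v\in V}\lambda_vg_v.
\]
We have to show that \(D(\blambda)\ge0\).

\subsection{Inductive localization at a threshold}\label{sec:localization}

For \(v\in V\) and \(\tau>0\), let
\[
    h_v\defeq\max(x_v,g_v)\in(0,1]
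    \qquad\text{and}\qquad
    U_\tau\defeq\{v\in V:h_v\ge\tau\}.
\]
The induction hypothesis is used only in the following lemma.

\begin{lemma}\label{lem:localization}
If \(\tau>0\) and \(U_\tau\neq V\), then
\[
    \sum_{v\in U_\tau}p_v\ge\sum_{v\,:\,g_v\ge\tau}\lambda_vg_v.
\]
\end{lemma}
\begin{proof}
Write \(U\defeq U_\tau\) and \(J\defeq X\setminus U\). For \(v\in U\), let \(K_v\defeq\sum_{u\notin U}\gamma_{uv}\lambda_u\) be the part of \(\Lambda_v\) that comes from outside \(U\). Since \(\abs{U}<\abs{V}\), Lemma~\ref{lem:conditioning} and the induction hypothesis give
\[
    \Ex\bigl[\abs{X\cap U}\bigm|J\bigr]
    \ge\sum_{v\in U}\frac{\lambda_vA_v(J)}{1+\sum_{u\in U}\gamma_{uv}\lambda_uA_u(J)}
    \ge\sum_{v\in U}\frac{\lambda_vA_v(J)}{1+\Lambda_v-K_v},
\]
where the second step uses \(A_u(J)\le1\). Taking expectations, we obtain
\begin{equation}\label{eq:after-induction}
    \sum_{v\in U}p_v\ge\sum_{v\in U}\frac{\lambda_v\Ex A_v(J)}{1+\Lambda_v-K_v}.
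\end{equation}

Every \(u\notin U\) has \(x_u<\tau\), and hence \(p_u\le\tau\lambda_u\). Together with \(A_v(J)\ge1-\sum_{u\in J}\gamma_{uv}\), this shows that
\[
    \Ex A_v(J)\ge1-\sum_{u\notin U}\gamma_{uv}p_u\ge1-\tau K_v.
\]
Now let \(v\) be a vertex with \(g_v\ge\tau\). Then \(v\in U\), and \(g_v(1+\Lambda_v)=1\) gives
\[
    \Ex A_v(J)\ge1-g_vK_v=g_v(1+\Lambda_v-K_v).
\]
Thus, the term of \(v\) on the right-hand side of \eqref{eq:after-induction} is at least \(\lambda_vg_v\). All the other terms are nonnegative, so the lemma follows.
\end{proof}

\subsection{Monotonicity of the surplus}\label{sec:monotonicity}

Integrating Lemma~\ref{lem:localization} over the threshold converts the one-coordinate inequality into a comparison with cliques.

\begin{proposition}\label{prop:monotonicity}
Every antiferromagnetic system on \(V\) satisfies
\begin{equation}\label{eq:monotonicity}
    \Var\abs{X}-\sum_{v\in V}\lambda_vg_v^2\ge\tau_0D(\blambda),
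    \qquad\text{where }\tau_0\defeq\min_{v\in V}h_v\in(0,1].
\end{equation}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:one-coordinate} with \(\bb=\bone\) and Lemma~\ref{lem:xy} give \(\Var\abs{X}\ge\sum_vp_vh_v\). Writing \(h_v=\int_0^1\bone_{h_v\ge\tau}\,d\tau\) and \(g_v=\int_0^1\bone_{g_v\ge\tau}\,d\tau\), we get
\[
    \Var\abs{X}-\sum_{v\in V}\lambda_vg_v^2
    \ge\int_0^1\biggl(\,\sum_{v\in U_\tau}p_v-\sum_{v\,:\,g_v\ge\tau}\lambda_vg_v\biggr)d\tau.
\]
If \(\tau>\tau_0\), then \(U_\tau\neq V\), and the integrand is nonnegative by Lemma~\ref{lem:localization}. If \(\tau\le\tau_0\), then \(U_\tau=V\), and the integrand is at least \(\sum_{v\in V}p_v-\sum_{v\in V}\lambda_vg_v=D(\blambda)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inhomo}]
For \(s>0\), let
\[
    \delta(s)\defeq D(s\blambda)=\Ex_s\abs{X}-\sum_{v\in V}\frac{s\lambda_v}{1+s\Lambda_v}.
\]
By Lemma~\ref{lem:scaling},
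\begin{equation}\label{eq:delta-derivative}
    s\delta'(s)=\Var_s\abs{X}-\sum_{v\in V}\frac{s\lambda_v}{(1+s\Lambda_v)^2},
\end{equation}
which is the left-hand side of \eqref{eq:monotonicity} for the fugacities \(s\blambda\). As \(\tau_0\in(0,1]\) for each of these systems, Proposition~\ref{prop:monotonicity} gives \(s\delta'(s)\ge\min(\delta(s),0)\). Consequently,
\begin{equation}\label{eq:ode}
    \frac{d}{ds}\frac{\delta(s)}{s}=\frac{s\delta'(s)-\delta(s)}{s^2}\ge0
    \qquad\text{whenever }\delta(s)<0.
\end{equation}
Both terms in the definition of \(\delta(s)\) equal \(s\sum_v\lambda_v+O(s^2)\) as \(s\to0\), so \(\delta(s)/s\to0\).

Suppose that \(\delta(1)<0\), and let \(s_0\in[0,1)\) be the smallest number such that \(\delta<0\) on \((s_0,1]\). By \eqref{eq:ode}, we have \(\delta(s)/s\le\delta(1)<0\) throughout \((s_0,1]\). However, \(\delta(s)/s\to0\) as \(s\downarrow s_0\). This was shown above if \(s_0=0\), and otherwise it holds because \(\delta(s_0)=0\) by continuity. The contradiction shows that \(D(\blambda)=\delta(1)\ge0\), which is \eqref{eq:mean} and completes the induction.

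Finally, \eqref{eq:variance} follows from \eqref{eq:monotonicity} and \(D(\blambda)\ge0\).
\end{proof}

\subsection{Equality and the lower tail}

The induction is now complete, so Proposition~\ref{prop:monotonicity} holds for every system on a nonempty set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the hard-core model with constant fugacity, \(\Lambda_v=(d_v+1)\lambda\), so \eqref{eq:main} is a special case of Theorem~\ref{thm:inhomo}. On \(K_m\), the size \(\abs{X}\) is a Bernoulli variable with mean \(m\lambda/(1+m\lambda)\). Since distinct components are independent, both inequalities are equalities for disjoint unions of cliques.

For the converse, let \(G\) have \(n\) vertices, \(e\) edges, and \(T\) triangles, and let \(i_k\) be its number of independent \(k\)-sets. Expanding \(\lambda Z_G'(\lambda)/Z_G(\lambda)\) at \(0\) gives
\[
    \Ex\abs{X}=n\lambda-(n^2-2i_2)\lambda^2+(n^3-3ni_2+3i_3)\lambda^3+O(\lambda^4).
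\]
Here \(i_2=\binom n2-e\), and \(i_3=\binom n3-e(n-2)+\sum_v\binom{d_v}{2}-T\) by inclusion--exclusion. It follows that
\[
    n^2-2i_2=\sum_v(d_v+1)
    \qquad\text{and}\qquad
    n^3-3ni_2+3i_3=\sum_v(d_v+1)^2+P,
\]
where \(P\defeq\sum_v\binom{d_v}{2}-3T\) counts the induced three-vertex paths. Hence, \(D(\lambda\bone)=P\lambda^3+O(\lambda^4)\).

If \(G\) is not a disjoint union of cliques, then \(P>0\), so the surplus is positive for all small \(\lambda>0\). It is nondecreasing in \(\lambda\) by \eqref{eq:variance} and \eqref{eq:delta-derivative}, and therefore positive for all \(\lambda>0\). Thus, the first inequality in \eqref{eq:main} is strict. By \eqref{eq:monotonicity}, so is the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Lemma~\ref{lem:scaling} and \eqref{eq:mean} give
\[
    \log\frac{Z(\blambda)}{Z(\theta\blambda)}
    =\int_\theta^1\Ex_s\abs{X}\,\frac{ds}{s}
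    \ge\sum_{v\in V}\int_\theta^1\frac{\lambda_v\,ds}{1+s\Lambda_v}
    =\sum_{v\in V}\frac{\lambda_v}{\Lambda_v}\log\frac{1+\Lambda_v}{1+\theta\Lambda_v},
\]
which is the first assertion. Each integrand is at least \(\lambda_vg_v\), so \(\Ex\theta^{\abs{X}}=Z(\theta\blambda)/Z(\blambda)\le e^{-(1-\theta)M}\). Markov's inequality with \(\theta=1-\varepsilon\) now yields
\[
    \Pr\bigl(\abs{X}\le(1-\varepsilon)M\bigr)\le\bigl(e^{-\varepsilon}(1-\varepsilon)^{-(1-\varepsilon)}\bigr)^M\le e^{-\varepsilon^2M/2}.\qedhere
\]
\end{proof}

\section{The occupancy fraction of triangle-free graphs}\label{sec:triangle-free}

Let \(G\) be an \(n\)-vertex triangle-free graph of average degree \(d>0\), and consider the hard-core model at fugacity \(\lambda\). Write \(\ell\defeq\log(1+\lambda)\), and let \(\bar x\) and \(\bar y\) be the averages of \(x_v\) and \(y_v\) over the vertices. Thus, \(\Ex\abs{X}=n\lambda\bar x\).

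The plan is to bound \(\bar y\) in terms of \(\bar x\), which makes Proposition~\ref{prop:one-coordinate} a differential inequality for the occupancy fraction. The degrees do not appear in this inequality. They enter only through the initial condition at \(\lambda=0\), and that depends on their average alone. The conditioning in the next proof is the one used in \cite{DJPR18}.

\begin{lemma}\label{lem:triangle-free}
We have \(\bar x<1/(1+\lambda)\) and
\[
    \frac{\Var\abs{X}}{\Ex\abs{X}}\ge\frac{1}{1+\lambda+\lambda L/\ell},
    \qquad\text{where }L\defeq\log\Bigl(\frac1{\bar x}-\lambda\Bigr)>0.
\]
\end{lemma}
\begin{proof}
Choose a uniformly random vertex \(v\), independently of \(X\). Let \(k\) be the number of neighbors of \(v\) that have no neighbor in \(X\setminus N[v]\). Since \(G\) is triangle-free, Lemma~\ref{lem:conditioning} shows that, given \(v\) and \(X\setminus N[v]\), the set \(X\cap N[v]\) follows the hard-core model on a star with \(k\) leaves. The partition function of this star is \(\lambda+(1+\lambda)^k\), and we denote its reciprocal by \(\xi\). By Lemma~\ref{lem:xy},
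\[
    \bar x=\Ex\xi
    \qquad\text{and}\qquad
    \bar y=\lambda\Ex[(k+1)\xi].
\]
We always have \(\xi\le1/(1+\lambda)\). As \(G\) has an edge, \(k\ge1\) with positive probability. Hence, \(\bar x<1/(1+\lambda)\) and \(L>0\).

Next, \(k\xi=\varphi(\xi)/\ell\), where
\[
    \varphi(t)\defeq t\log(1/t-\lambda)=t\log(1-\lambda t)-t\log t.
\]
Both \(t\log(1-\lambda t)\) and \(-t\log t\) are concave on \((0,1/\lambda)\). Jensen's inequality therefore gives \(\bar y\le\bar x(\lambda+\lambda L/\ell)\). By Proposition~\ref{prop:one-coordinate} and the Cauchy--Schwarz inequality,
\[
    \Var\abs{X}\ge\lambda\sum_{v\in V(G)}\frac{x_v^2}{x_v+y_v}
    \ge\frac{n\lambda\bar x^2}{\bar x+\bar y}
    \ge\frac{n\lambda\bar x}{1+\lambda+\lambda L/\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle-free}]
Define a smooth function \(r=r(\lambda)>0\) by \(\bar x=e^{-r}/(1+\lambda)\), so that
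\[
    \frac{\Ex\abs{X}}{n}=\frac{\lambda}{1+\lambda}\,e^{-r}.
\]
We claim that \(re^r/\ell\) is nonincreasing in \(\lambda\). By Lemma~\ref{lem:scaling},
\[
    \frac{\Var\abs{X}}{\Ex\abs{X}}=\lambda\frac{d}{d\lambda}\log\Ex\abs{X}
    =\frac{1}{1+\lambda}\Bigl(1-\lambda\frac{dr}{d\ell}\Bigr).
\]
Comparing this with Lemma~\ref{lem:triangle-free} and then using \(\lambda\ge\ell\), we obtain
\[
    \ell\,\frac{dr}{d\ell}\le\frac{L}{1+\lambda+\lambda L/\ell}\le\frac{L}{1+\lambda+L}.
\]
The last expression increases with \(L\), and
\[
    L=\log\bigl((1+\lambda)e^r-\lambda\bigr)=r+\log\bigl(1+\lambda(1-e^{-r})\bigr)\le(1+\lambda)r.
\]
Hence, \(\ell\,dr/d\ell\le r/(1+r)\). It follows that
\[
    \frac{d}{d\ell}\log\frac{re^r}{\ell}=\frac{1+r}{r}\cdot\frac{dr}{d\ell}-\frac1\ell\le0,
\]
which proves the claim.

As \(\lambda\to0\), we have \(x_v=1-(d_v+1)\lambda+O(\lambda^2)\). Thus, \(r=d\lambda+O(\lambda^2)\), and \(re^r/\ell\) tends to the average degree \(d\). By the claim, \(re^r\le d\ell\) for all \(\lambda>0\). In other words, \(r\le W(d\ell)\), and so
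\[
    e^{-r}\ge e^{-W(d\ell)}=\frac{W(d\ell)}{d\ell}.
\]
This is \eqref{eq:triangle-free}.

The uniform distribution on independent sets is the case \(\lambda=1\). By Lemma~\ref{lem:scaling}, \(\Ex\abs{X}\) increases with \(\lambda\), so for large \(d\) we may apply \eqref{eq:triangle-free} at \(\lambda=1/\log d\) instead. For this choice, \(\lambda/((1+\lambda)\ell)\to1\) and \(W(d\ell)=(1-o(1))\log d\) as \(d\to\infty\). The last assertion follows.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} says that the hard-core case of the Lee--Seo inequality remains true after one or two differentiations in \(\log\lambda\). It is natural to ask for the same in other cases. A \emph{partial \(q\)-coloring} of \(G\) is a proper \(q\)-coloring of an induced subgraph. Give it weight \(\lambda^k\) if it colors \(k\) vertices, and let \(c_q(G,\lambda)\) be the expected number of colored vertices.

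\begin{problem}
Is \(c_q(G,\lambda)\ge\sum_{v\in V(G)}c_q(K_{d_v+1},\lambda)/(d_v+1)\) for all \(G\), \(q\), and \(\lambda\)?
\end{problem}

The case \(q=1\) is Theorem~\ref{thm:main}, and the integrated inequality follows from \cite{LS26b} for every \(q\). Applying Theorem~\ref{thm:main} to the Cartesian product of \(G\) and \(K_q\) gives \(c_q(G,\lambda)\ge\sum_vq\lambda/(1+(d_v+q)\lambda)\), but this is not sharp on cliques when \(q\ge2\).

\medskip

Shearer \cite{She91} extended his bound for triangle-free graphs from the average degree to the degree sequence. We have not proved the corresponding extension of Theorem~\ref{thm:triangle-free}.

\begin{problem}
Let \(f(d,\lambda)\) be the right-hand side of \eqref{eq:triangle-free}. Does every triangle-free graph without isolated vertices satisfy \(\Ex\abs{X}\ge\sum_vf(d_v,\lambda)\) for all \(\lambda>0\)?
\end{problem}

The union bound in Lemma~\ref{lem:localization} is exact for cliques but wasteful when neighborhoods are independent sets, so a different localization step appears to be needed.

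\end{document}
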